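\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tih}{\widetilde h}
\newcommand{\cA}{\mathcal A}
\newcommand{\bg}{\mathbf g}
\newcommand{\id}{\mathrm{id}}

\title[Optimal regularity for disjointness of rescalings]{On the optimal regularity for disjointness of rescalings of time changes of horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sufficiently smooth time change of a horocycle flow on a compact quotient is known to be either trivial or to have pairwise disjoint rescalings. We determine how much smoothness this requires. The dichotomy holds for time changes with one derivative in $L^2$, in particular for all Lipschitz ones. It fails for every weaker modulus of continuity: there are non-trivial time changes, H\"older of every exponent below one, which are isomorphic to all their positive rescalings. Along the way we extend Ratner's classification of joinings from $C^1$ time changes to the Sobolev class $W^1$. As a consequence, M\"obius disjointness holds uniformly for all non-trivial Lipschitz time changes.
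\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Horocycle flows are the basic examples of parabolic flows, and their time changes are the simplest non-homogeneous ones. Ratner showed that much of the rigidity of the former survives in the latter: isomorphisms between H\"older time changes \cite{Ra86} and joinings between $C^1$ time changes \cite{Ra87} have an algebraic origin. Kanigowski, Lema\'nczyk and Ulcigrai \cite{KLU} discovered that in one respect smooth time changes are \emph{more} rigid than the horocycle flow, since their rescalings are disjoint. This phenomenon has since been found in other parabolic flows, see \cite{BU} and the references there. In this paper we find the exact regularity at which it sets in for time changes of horocycle flows.

\subsection*{Disjointness for time changes with one derivative}
Let $G=SL(2,\R)$, let $\Gamma<G$ be a lattice and let $\mu$ be the Haar probability measure on $M=G/\Gamma$. The horocycle and geodesic flows are the left actions of
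$$
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad g_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}.
$$
For a Borel function $\tau>0$ with $\tau$ and $1/\tau$ bounded, the \emph{time change} $(\tih^\tau_t)$ is defined by
$$
\tih^\tau_tx=h_\sigma x,\qquad\text{where}\quad\int_0^\sigma\tau(h_sx)\,ds=t.
$$
Its \emph{rescalings} are the flows $(\tih^\tau_{pt})$, $p\neq0$. We call $\tau$ a \emph{quasi-coboundary} if it is measurably cohomologous to a constant. In that case all positive rescalings are isomorphic, because $g_sh_tg_{-s}=h_{e^st}$.

Assume that $\Gamma$ is cocompact. By \cite[Theorem~1.1]{KLU}, distinct positive rescalings are disjoint if $\tau$ lies in the Sobolev space $W^6(M)$, is not a quasi-coboundary, and has a non-constant component outside the discrete series. Flaminio and Forni \cite{FF19} removed the last condition and lowered the regularity to $W^s(M)$ with $s>2$. Their proof combines Ratner's theorem on joinings, which asks for $\tau\in C^1$, with their work \cite{FF03} on the cohomological equation. To our knowledge this is the best result so far. It does not cover all $C^1$ functions.

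We say that $\tau$ is \emph{admissible} if $\tau>0$, both $\tau$ and $1/\tau$ are bounded, and $\tau\in W^1(M)$, that is, its first derivatives are in $L^2$. Every positive Lipschitz function on a compact quotient is admissible.

\begin{theorem}\label{main}
Let $\Gamma$ be cocompact and let $\tau$ be admissible. If $\tau$ is not a quasi-coboundary, then $(\tih^\tau_{pt})$ and $(\tih^\tau_{qt})$ are disjoint for all $p,q\in\R\setminus\{0\}$ with $|p|\neq|q|$.
\end{theorem}

The restriction $p\neq-q$ reflects a symmetry. If $\Gamma$ and $\tau$ are invariant under conjugation by $\mathrm{diag}(1,-1)$, then the flow is isomorphic to its inverse.

Since Ratner's isomorphism theorem holds for H\"older time changes, one might expect Theorem~\ref{main} to hold for them too. It does not.

\begin{theorem}\label{sharp}
Let $\Gamma$ be any lattice and let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\omega(r)/r\to\infty$ as $r\to0$. There exists $\tau:M\to[\frac12,\frac32]$ such that
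\begin{enumerate}
\item[(i)] $|\tau(x)-\tau(y)|\le\omega(d(x,y))$ for all $x\neq y$;
\item[(ii)] $\tau$ is not a quasi-coboundary;
\item[(iii)] the flows $(\tih^\tau_{pt})$, $p>0$, are all isomorphic.
\end{enumerate}
\end{theorem}

For $\omega(r)=r\log(e+1/r)$ and compact $M$, this $\tau$ is H\"older of every exponent below $1$, and so lies in $W^s(M)$ for every $s<1$. Thus, on compact quotients, the dichotomy holds in the H\"older class $C^{0,\beta}$ only for $\beta=1$, and in the Sobolev class $W^s$ (with $\tau^{\pm1}$ bounded) exactly for $s\ge1$.

We do not know whether Theorem~\ref{main} holds for non-uniform lattices. Our proof uses compactness in several places, most seriously through the discreteness of the spectrum in Section~\ref{s:int}.

\subsection*{Joinings of admissible time changes}
To reach the endpoint we need a classification of joinings below $C^1$. Let $M_i=G/\Gamma_i$, $i=1,2$, be compact. A \emph{correspondence} is a compact orbit $N\subset M_1\times M_2$ of the diagonal action of $G$. It carries a Haar probability measure $\mu_N$, and the projections $\pi_i:N\to M_i$ are finite coverings.

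\begin{theorem}\label{join}
Let $\tau_i$ be admissible functions of mean one on $M_i$, $i=1,2$, and let $\rho$ be an ergodic joining of $(\tih^{\tau_1}_t)$ and $(\tih^{\tau_2}_t)$ other than the product. Then there is a correspondence $N$ on which $\tau_1\circ\pi_1-\tau_2\circ\pi_2$ is a measurable coboundary. For a suitable transfer function $u$, the joining $\rho$ is the image of $(\tau_1\circ\pi_1)\mu_N$ under $(x,w)\mapsto(x,\tih^{\tau_2}_{u(x,w)}w)$.
\end{theorem}

For $\tau_i\in C^1$ this is due to Ratner \cite{Ra87}, whose general scheme we follow, although we do not use her result. The idea of applying the classification of homogeneous joinings to limits under the geodesic flow is taken from Artigiani, Flaminio and Ravotti \cite{AFR}. For unipotent flows which are not loosely Kronecker, Lindenstrauss and Wei \cite{LW} proved isomorphism rigidity of time changes with no regularity at all. Horocycle flows are precisely a case that their theorem excludes.

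\subsection*{Consequences for M\"obius disjointness}
As in \cite{KLU,FF19}, disjointness of rescalings gives orthogonality to the M\"obius function $\boldsymbol\mu$.

\begin{corollary}\label{mob}
Let $\Gamma$ be cocompact and let $\tau$ be continuous, admissible and not a quasi-coboundary. For every $F\in C(M)$ and $t\neq0$,
$$
\frac1K\sum_{n\le K}F(\tih^\tau_{nt}x)\boldsymbol\mu(n)\longrightarrow0\qquad\text{uniformly in }x\in M.
$$
\end{corollary}

\subsection*{Outline of the paper}
Section~\ref{s:pre} collects notation and standard facts. Section~\ref{s:int} describes ergodic integrals of $W^1$ functions. In Section~\ref{s:shear} we show that admissible time changes shear like the horocycle flow, and in Section~\ref{s:match} we prove a lemma on pairs of horocycles which are often close. These are combined in Section~\ref{s:join} to prove Theorem~\ref{join}. Theorem~\ref{main} is proved in Section~\ref{s:main}. Theorem~\ref{sharp} is proved in Section~\ref{s:sharp}, which can be read right after Section~\ref{s:pre}. Corollary~\ref{mob} is deduced in Section~\ref{s:mob}.

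\section{Preliminaries: definitions, notation and some basic facts}\label{s:pre}

Lattices are cocompact everywhere except in Section~\ref{s:sharp}. The distance $d$ on $M$ comes from a right-invariant Riemannian metric on $G$. For a function, $\|\cdot\|$ is the $L^2$ norm, and for a matrix it is the largest modulus of an entry.

\subsection{Joinings, coboundaries and time changes}
A \emph{joining} of two probability preserving flows is an invariant measure of the product flow with the given marginals. The flows are \emph{disjoint} if the product measure is the only joining. For ergodic flows it suffices to check this for ergodic joinings.

We write $S_tf=\int_0^tf\circ h_s\,ds$. A function $f$ is a \emph{coboundary} if there is a measurable $u$ such that $S_tf=u\circ h_t-u$ a.e., for every $t$. Two functions are \emph{cohomologous} if their difference is a coboundary. If $f$ is a coboundary, the laws of the functions $S_tf$ form a tight family. Conversely, if $\sup_t\|S_tf\|<\infty$, then $f$ is a coboundary: take for $u$ a weak limit point of $-\frac1T\int_0^TS_tf\,dt$.

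The flow $(\tih^\tau_t)$ preserves $\tau\mu$ and is ergodic. Cohomologous functions give isomorphic time changes (see the introduction of \cite{Ra86}). From $g_sh_t=h_{e^st}g_s$ we get
\begin{equation}\label{renorm}
S_t(f\circ g_s)=e^{-s}(S_{e^st}f)\circ g_s,\qquad g_{-s}\,\tih^\tau_{e^st}\,g_s=\tih^{\tau\circ g_s}_t .
\end{equation}

\subsection{The Casimir operator}
Let $U$, $X$, $V$ be the vector fields generating the left actions of $h_t$, $g_s$ and $\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$. We set $\|f\|^2_{W^1}=\|f\|^2+\|Uf\|^2+\|Xf\|^2+\|Vf\|^2$. The Casimir operator $\square=-X^2-X-UV$ commutes with $G$. The space of zero mean functions in $L^2(M)$ is the orthogonal sum of its eigenspaces $H_\lambda$. Each $H_\lambda$ is a finite sum of irreducible representations, and the eigenvalues have no finite accumulation point. The projections $f\mapsto f_\lambda$ commute with $G$, so $\|f\|^2_{W^1}=\sum_\lambda\|f_\lambda\|_{W^1}^2$. We write
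$$
f=f_++f_0+f_-,\qquad f_+=\sum_{\lambda>0}f_\lambda,\qquad f_-=\sum_{\lambda<0}f_\lambda .
$$

\subsection{Nearby horocycles}
Every element of $G$ near the identity $I$ is of the form $h_\theta b_{a,c}$, where $b_{a,c}=\left(\begin{smallmatrix}a&0\\c&1/a\end{smallmatrix}\right)$. We have
\begin{equation}\label{matrix}
h_{t'}\,b_{a,c}\,h_{-t}=\begin{pmatrix}a+ct'&t'(a^{-1}-ct)-at\\c&a^{-1}-ct\end{pmatrix}.
\end{equation}
Given $b=b_{a,c}$, put $a(t)=a/(1-act)$, $b(t)=b_{a(t),c}$ and $\chi(t)=a\,a(t)\,t$. Then
\begin{equation}\label{chi}
h_{\chi(t)}\,b=b(t)\,h_t,\qquad\chi'(t)=a(t)^2 .
\end{equation}
An element of $G$ with trace close to $2$ is conjugate to an element close to $I$. As $M$ is compact, there is therefore $\eps_\Gamma>0$ such that
\begin{equation}\label{trace}
|\operatorname{tr}\gamma-2|\ge\eps_\Gamma\qquad\text{for all }\gamma\in\Gamma\setminus\{I\}.
\end{equation}

\subsection{Joinings of horocycle flows}
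On a compact quotient the horocycle flow is minimal and uniquely ergodic \cite{Fu}, and has no periodic orbits. We use the following case of Ratner's theorems.

\begin{theorem}[\cite{Ra83,Ra91}]\label{ratner}
Every ergodic $(h_t\times h_t)$-invariant probability measure on $M_1\times M_2$ is either $\mu_1\otimes\mu_2$ or $(\id\times h_\theta)_*\mu_N$, for some $\theta\in\R$ and some correspondence $N$.
\end{theorem}

There are at most countably many correspondences. Indeed, each contains a point $(\Gamma_1,k\Gamma_2)$ such that conjugation by $k^{-1}$ maps a finite index subgroup of $\Gamma_1$ into $\Gamma_2$. There are countably many such homomorphisms, and each determines $k$ up to sign.

\section{Ergodic integrals of functions with one derivative}\label{s:int}

We use the differential equation of Ratner \cite{Ra87b} and Burger \cite{Bu}, in the form given by Ravotti \cite{Rav} for $C^2$ functions. The point here is that its right hand side involves only one derivative, and that $L^2$ estimates can be summed over the spectrum without loss.

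\begin{proposition}[Growth of ergodic integrals]\label{growth}
Let $f\in W^1(M)$ have zero mean.
\begin{enumerate}
\item[(a)] $\sup_t\|S_tf_-\|<\infty$.
\item[(b)] For every $r\in\R$, the function $f_0\circ g_r-e^{-r}f_0$ is a coboundary.
\item[(c)] There is $\eta\in(0,\frac12)$ such that $\|S_tf\|=O(|t|^{1-2\eta})$ as $|t|\to\infty$.
\item[(d)] If $f$ is a coboundary, then $\sup_t\|S_tf_+\|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\|S_{-t}f\|=\|S_tf\|\le|t|\,\|f\|$, it is enough to consider $t=e^s$ with $s\ge0$. Suppose first that $f\in H_\lambda$, and let
$$
J(s)=(S_{e^s}f)\circ g_s=e^s\int_0^1f\circ g_s\circ h_\sigma\,d\sigma,\qquad\text{so that}\quad J'(s)=(S_{e^s}(f+Xf))\circ g_s.
$$
If $f$ is smooth, then $X^2f+Xf+\lambda f=-UVf$ gives
\begin{equation}\label{ode}
J''-J'+\lambda J=R,\qquad R(s):=Vf\circ g_s-Vf\circ g_s\circ h_1 .
\end{equation}
By density, \eqref{ode} holds for all $f\in H_\lambda\cap W^1$, as an equation for $H_\lambda$-valued functions. Note that $\|R(s)\|\le2\|Vf\|$. Let $z_\pm=\frac12\pm\sqrt{1/4-\lambda}$ be the characteristic roots. The constants below do not depend on $\lambda$, because the spectrum is discrete.

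\smallskip
\emph{The case $\lambda\le0$.} The function $Y=J'-z_-J$ solves $Y'-z_+Y=R$. Here $z_+\ge1$, and $\|Y(s)\|=o(e^s)$ by the mean ergodic theorem. Hence $Y(s)=-\int_0^\infty e^{-z_+\sigma}R(s+\sigma)\,d\sigma$ and $\|Y\|\le2\|Vf\|$.

If $\lambda<0$, then $z_-$ is negative and bounded away from $0$. Solving $J'-z_-J=Y$ forward from $s=0$ gives $\|J(s)\|\le C\|f\|_{W^1}$. Summing the squares over $\lambda<0$ proves (a).

If $\lambda=0$, then $J'=Y$ is bounded, so $\|J(s)\|=O(1+s)$. Moreover, by \eqref{renorm},
$$
J(s+r)-J(s)=\big(S_{e^s}(e^rf\circ g_r-f)\big)\circ g_s ,
$$
and the left side is bounded in $s$. This proves (b).

\smallskip
\emph{The case $\lambda>0$.} Now $\operatorname{Re}z_\pm$ is positive and bounded away from $0$. The function
$$
B(s)=\int_0^\infty\!\!\int_0^\infty e^{-z_+\sigma-z_-\sigma'}R(s+\sigma+\sigma')\,d\sigma\,d\sigma'
$$
solves \eqref{ode}, with $\|B\|\le C\|Vf\|$ and $\|B'\|\le C(1+|z_+|)\|Vf\|$. So $J-B$ solves the homogeneous equation. If $\lambda>1/4$, put $\xi=\sqrt{\lambda-1/4}$, which is bounded away from $0$. Then
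$$
J(s)-B(s)=e^{s/2}(\phi_\lambda\cos\xi s+\psi_\lambda\sin\xi s),\qquad\phi_\lambda,\psi_\lambda\in H_\lambda ,
$$
and the values of $J,J',B,B'$ at $s=0$ show that $\|\phi_\lambda\|+\|\psi_\lambda\|\le C\|f\|_{W^1}$.

\smallskip
Now let $f$ be general. Only finitely many $\lambda$ lie in $(0,\frac14]$. Summing over $\lambda>0$ and using orthogonality, we get
\begin{equation}\label{expansion}
(S_{e^s}f_+)\circ g_s=e^{s/2}P(s)+se^{s/2}c_0+\sum_{j=1}^le^{z_js}c_j+O_{L^2}(1).
\end{equation}
Here $c_j\in L^2(M)$, the $z_j$ are distinct points of $(0,1)\setminus\{\frac12\}$, and $P$ is a uniform limit of $L^2$-valued trigonometric polynomials. Since $f_0+f_-$ contributes $O(1+s)$, this proves (c).

Suppose that $P,c_0,\dots,c_l$ do not all vanish, and consider the non-zero term of \eqref{expansion} with the fastest growth. We find $s_n\to\infty$ and exponentially large numbers $D_n$ such that $D_n^{-1}(S_{e^{s_n}}f)\circ g_{s_n}$ converges in $L^2$ to a non-zero function. (If the term is $e^{s/2}P(s)$, use almost periodicity to choose $s_n$ with $P(s_n)\to P(s_0)\ne0$.) Then the laws of $S_tf$ are not tight, so $f$ is not a coboundary. This proves (d).
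\end{proof}

\begin{corollary}\label{dev}
If $f\in W^1(M)$ is bounded and has zero mean, then for a.e.\ $x$ we have $\sup_t(1+|t|)^{\eta-1}|S_tf(x)|<\infty$.
\end{corollary}

\begin{proof}
Let $t_k=k^{1/\eta}$. By (c), $\mu\{|S_{\pm t_k}f|>t_k^{1-\eta}\}=O(k^{-2})$. Apply the Borel--Cantelli lemma, and note that $t_{k+1}-t_k=O(t_k^{1-\eta})$.
\end{proof}

\section{Shearing and the fibres of a joining}\label{s:shear}

Let $b=b_{a,c}\neq I$ be close to $I$. By \eqref{chi}, the horocycles through $y$ and $by$ drift apart in the flow direction by $\chi(t)-t$. The drift becomes of order one at the time
$$
T(b)=\min\big(|a-1|^{-1},|c|^{-1/2}\big).
$$
The next lemma says that until then an admissible time change adds almost nothing to the drift. For $C^1$ functions compare \cite{Ra87} and \cite[Proposition~4.1]{KLU}.

\begin{lemma}[Shearing]\label{shear}
Let $f\in W^1(M)$ be bounded with zero mean, and let $\eps>0$. There are $Y\subset M$ with $\mu(Y)>1-\eps$ and $\delta>0$ such that the following holds. If $y$ and $y'=h_\theta by$ lie in $Y$, where $b=b_{a,c}\ne I$ and $|\theta|,|a-1|,|c|<\delta$, then
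$$
|S_{\chi(t)-\theta}f(y')-S_tf(y)|<\eps\qquad\text{for }0\le t\le T(b).
$$
\end{lemma}

\begin{proof}
Put $T=T(b)$, which is large if $\delta$ is small. Up to an error $\delta\sup|f|$, the difference to be estimated equals
$$
\Delta_f(t):=S_{\chi(t)}f(by)-S_tf(y)=\int_0^t\big(a(\sigma)^2f(b(\sigma)h_\sigma y)-f(h_\sigma y)\big)\,d\sigma .
$$
For $0\le\sigma\le T$ we have $a(\sigma)-1=(a-1)+c\sigma+O(T^{-2})=O(T^{-1})$. Write $f=\phi+\psi$, where $\phi$ is smooth with zero mean and $\|\psi\|_{W^1}$ is small.

We treat $\psi$ first. The pointwise inequality for Sobolev functions \cite[Theorem~1]{Ha}, applied in charts, gives $\Theta:M\to[0,\infty]$ with $\|\Theta\|\le C\|\psi\|_{W^1}$ such that
$$
|\psi(z)-\psi(z')|\le d(z,z')\big(\Theta(z)+\Theta(z')\big)\qquad\text{for all }z\neq z'.
$$
We may assume that $\Theta\ge|\psi|$. Let $\Theta^*(z)=\sup_{L>0}\frac1{2L}\int_{-L}^L\Theta(h_\sigma z)\,d\sigma$. Since $b(\sigma)h_\sigma y=h_{\chi(\sigma)-\theta}y'$, we get for $0\le t\le T$
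$$
|\Delta_\psi(t)|\le\frac CT\int_0^T\big(\Theta(h_\sigma y)+\Theta(h_{\chi(\sigma)-\theta}y')\big)\,d\sigma\le C'\big(\Theta^*(y)+\Theta^*(y')\big).
$$
Let $Y=\{C'\Theta^*<\eps/4\}$. By the maximal ergodic theorem, $\mu(Y)>1-\eps$ if $\|\psi\|_{W^1}$ is small enough. Fix such a decomposition.

For $\phi$, Taylor's formula gives
$$
\Delta_\phi(t)=2\int_0^t\big((a-1)+c\sigma\big)(X\phi+\phi)(h_\sigma y)\,d\sigma+O(T^{-1}).
$$
The function $X\phi+\phi$ has zero mean. By unique ergodicity, its ergodic integrals up to time $T$ are $o(T)$, uniformly in $y$. Since $|a-1|\le T^{-1}$ and $|c|\le T^{-2}$, integration by parts gives $\Delta_\phi(t)=o(1)$ uniformly as $\delta\to0$.
\end{proof}

From here until the end of Section~\ref{s:join}, $\tau_1,\tau_2,\rho$ are as in Theorem~\ref{join}. We write $\tih^i_t=\tih^{\tau_i}_t$ and $\Phi_t=\tih^1_t\times\tih^2_t$. The following is a variant of Ratner's finite fibre argument \cite{Ra83}.

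\begin{proposition}[Fibres]\label{fibres}
There is a compact set $Z_0\subset M_1\times M_2$ with $\rho(Z_0)>0$ such that, whenever $(x,y),(x,y')\in Z_0$, we have $y'=h_\theta y$ for some $|\theta|\le1$.
\end{proposition}

\begin{proof}
Choose $p\in(0,\frac17)$ such that $\tih^2_p$ is ergodic, and let $\Xi=\id\times\tih^2_p$. An ergodic automorphism is disjoint from the identity, and $\rho$ is not the product. So $\Xi_*\rho\neq\rho$. Both measures are $\Phi$-ergodic, hence they are mutually singular. By Lusin's theorem there is a compact $K$ with $\rho(K)>0.9$ such that $\Xi K$ and $\Xi^{-1}K$ are compact and disjoint from $K$. Let $d_0>0$ be the distance from $K$ to their union.

Fix $\kappa\in(0,p/8)$, small compared with $d_0$. Apply Lemma~\ref{shear} to $\tau_2-1$, with $\eps\le\kappa$ so small that $\rho(M_1\times Y)>0$. By the theorems of Birkhoff and Egorov, there is a compact $Z_0\subset M_1\times Y$ of positive measure on which the $\Phi$-averages of $1_K$ converge uniformly to $\rho(K)$. We may take its diameter as small as we wish.

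Let $(x,y),(x,y')\in Z_0$ and write $y'=h_\theta b_{a,c}y$ with $\theta,a-1,c$ small. Suppose that $b=b_{a,c}\neq I$. Then $T=T(b)$ is large, and for $\xi\in[0,1]$
$$
\chi(\xi T)-\xi T=P(\xi)+O(T^{-1}),\qquad P(\xi)=2(a-1)T\xi+cT^2\xi^2 .
$$
By the definition of $T$ we have $|P'|\le4$ on $[0,1]$ and $\max(|P(\frac12)|,|P(1)|)\ge\frac16$. So $P(\xi_0)=\pm p$ for some $\xi_0\in[p/4,1]$.

For $\sigma\in[(\xi_0-\kappa)T,\xi_0T]$ put $t=S_\sigma\tau_2(y)$ and $t'=S_{\chi(\sigma)-\theta}\tau_2(y')$. Then $\tih^2_{t'}y'=b(\sigma)\tih^2_ty$, and Lemma~\ref{shear} gives $t'-t=\pm p+O(\kappa)$. The flow has bounded speed, so
$$
d\big(\Phi_t(x,y),\,\Xi^{\pm1}\Phi_t(x,y')\big)=O(\kappa)<d_0 .
$$
These times $t$ fill an interval of length at least $\kappa T/C$ inside $[0,CT]$, where $C$ bounds $\tau_2^{\pm1}$. As $T$ is large, each of the two orbits spends more than half of this interval in $K$. At some time both are in $K$, which contradicts the definition of $d_0$. Hence $b=I$.
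\end{proof}

\section{A matching lemma}\label{s:match}

Suppose that two horocycles are close for a definite proportion of the time, with time parameters that agree up to a polynomially smaller error. Then they are close for a single algebraic reason, and much closer than assumed. This is a version of Ratner's Basic Lemma \cite{Ra86}. We prove it by an induction on scales, which works for any positive proportion of times. In this section $|\cdot|$ denotes outer Lebesgue measure.

\begin{lemma}[Matching]\label{match}
Given $m\ge1$ and $\eta,\vartheta\in(0,1)$, there are $\eps,C,T_0>0$ with the following property. Let $T\ge T_0$, $y,y'\in M$ and $A\subset[0,T]$ with $|A|\ge2\vartheta T$. Suppose that for $t\in A$ we are given $\phi(t),\psi(t)\in\R$ and $k_t\in G$ such that
$$
h_{\psi(t)}y'=k_th_{\phi(t)}y,\qquad\|k_t-I\|\le\eps .
$$
Suppose also that both $e(t)=\phi(t)-t$ and $e(t)=\psi(t)-t$ satisfy
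\begin{equation}\label{holder}
|e(t)-e(t')|\le m(1+|t-t'|)^{1-\eta}\qquad\text{for }t,t'\in A.
\end{equation}
Then $\gamma_t:=h_{-\psi(t)}k_th_{\phi(t)}$ is constant on a set $A'\subset A$ with $|A\setminus A'|\le\vartheta T$. For $t\in A'$, the diagonal entries of $k_t$ are within $CT^{-\eta}$ of $1$, and its lower left entry is at most $CT^{-1-\eta}$ in modulus.
\end{lemma}

\begin{proof}
Write $k_t=h_{\theta_t}b_{a_t,c_t}$. Replacing $\psi(t)$ by $\psi(t)-\theta_t$ and $m$ by $m+1$, we may assume that $k_t=b_{a_t,c_t}$ with $|a_t-1|,|c_t|\le2\eps$. For $t,t'\in A$ we abbreviate $a=a_t$, $a'=a_{t'}$, $c=c_t$, $c'=c_{t'}$, and put $D=\phi(t')-\phi(t)$, $D'=\psi(t')-\psi(t)$. For a small constant $c_0$ and $L\ge1$, let
$$
A_L=\{t\in A:|c_t|\le c_0/L\}.
$$

\emph{Claim 1. If $t,t'\in A_L$ and $|t-t'|\le L$, then $\gamma_t=\gamma_{t'}$.}
Since $\gamma_ty=\gamma_{t'}y=y'$, the element $\gamma_t^{-1}\gamma_{t'}$ lies in a conjugate of $\Gamma$. It is conjugate to $k_t^{-1}h_{-D'}k_{t'}h_D$, whose trace is
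$$
\frac{a'}a+\frac a{a'}+c\Big(\frac{D'}{a'}-a'D\Big)+c'\Big(aD-\frac{D'}a\Big)+cc'DD'.
$$
We have $|D|,|D'|\le3mL$. So the trace is within $\eps_\Gamma/2$ of $2$, provided $c_0=c_0(m,\Gamma)$ is small and $\eps\le c_0$. The claim follows from \eqref{trace}.

\smallskip
\emph{Claim 2. If $\ell$ is large and $\gamma_t$ is constant on a set $B\subset A$ with $|B|>4\ell$, then $c_t$ is constant on $B$ and is $O(\ell^{-1-\eta})$. Moreover $a_t=1+O(\ell^{-\eta})$ for some $t\in B$.}
For $t,t'\in B$ we have $k_{t'}=h_{D'}k_th_{-D}$. By \eqref{matrix},
\begin{equation}\label{same}
c'=c,\qquad\frac1a-\frac1{a'}=cD,\qquad D'=aa'D .
\end{equation}
The set $B$ contains three points at mutual distances at least $\ell$. For any two of them, \eqref{holder} gives $|D|\ge\ell/2$ and $aa'=D'/D=1+O(\ell^{-\eta})$. The three products determine the three values of $a_t$, so each of these is $1+O(\ell^{-\eta})$. Then \eqref{same} gives the bound on $c$.

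\smallskip
Let $L\le T$ be large. Cover $[0,T]$ by at most $2T/L$ intervals $\mathcal I$ of length $L$, and put $\ell=L^{1-\eta/4}$. By Claim~1, $\gamma_t$ is constant on each $A_L\cap\mathcal I$. Since $(1-\frac\eta4)(1+\eta)>1+\frac\eta2$, Claim~2 shows that either $|A_L\cap\mathcal I|\le4\ell$ or $A_L\cap\mathcal I\subset A_{L^{1+\eta/2}}$. Therefore
$$
|A_L\setminus A_{L^{1+\eta/2}}|\le8TL^{-\eta/4}.
$$
Put $L_{j+1}=L_j^{1+\eta/2}$, with $L_0$ so large that this estimate applies and $8\sum_jL_j^{-\eta/4}\le\vartheta$. Take $\eps=c_0/(2L_0)$, so that $A_{L_0}=A$. Let $A'=A_{L_j}$ for the first $j$ with $L_j>T$. Then $|A\setminus A'|\le\vartheta T$, and $\gamma_t$ is constant on $A'$ by Claim~1. Finally, Claim~2 with $\ell=\vartheta T/5$, together with \eqref{same}, gives the bounds on $k_t$ for all $t\in A'$.
\end{proof}

\section{Joinings of time changes (proof of Theorem~\ref{join})}\label{s:join}

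\noindent\textbf{Strategy of proof.} We contract the horocycles by the geodesic flow. In the limit the time changes disappear, and we obtain a joining of horocycle flows. Proposition~\ref{fibres} and the matching lemma show that this limit is not the product. By Theorem~\ref{ratner} it then charges a translate of a correspondence $N$. A second use of the matching lemma shows that $\rho$ itself is carried by the horocycles through $N$.

\subsection{Renormalization}
For $z=(x,y)$ define $\alpha(z,t)$ by $S_{\alpha(z,t)}\tau_2(y)=S_t\tau_1(x)$, and let
$$
\Psi_tz=(h_tx,h_{\alpha(z,t)}y).
$$
The flow $\Psi$ is a time change of $\Phi$. It preserves the ergodic probability measure $\nu=\tau_1(x)^{-1}\rho$, whose first marginal is $\mu_1$. The function $\alpha$ is a cocycle over $\Psi$, with $|\alpha(z,t)|\le C|t|$ and
$$
\alpha(z,t)-t=S_t(\tau_1-1)(x)-S_{\alpha(z,t)}(\tau_2-1)(y).
$$
By Corollary~\ref{dev} there is $\eta>0$ such that the sets
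$$
\Omega_m=\{z:|\alpha(z,t)-t|\le m(1+|t|)^{1-\eta}\text{ for all }t\in\R\}
$$
satisfy $\nu(\Omega_m)\to1$. If $\Psi_tz\in\Omega_m$, the cocycle identity gives
\begin{equation}\label{incr}
|(\alpha(z,t')-t')-(\alpha(z,t)-t)|\le m(1+|t-t'|)^{1-\eta}\qquad\text{for all }t'\in\R .
\end{equation}

Put $\bg_s=g_s\times g_s$ and $\nu^n=(\bg_{-n})_*\nu$. The measure $\nu^n$ is invariant under
$$
\Psi^n_t=\bg_{-n}\Psi_{e^nt}\,\bg_n:(x,y)\mapsto(h_tx,h_{\alpha_n(z,t)}y),\qquad\alpha_n(z,t)=e^{-n}\alpha(\bg_nz,e^nt).
$$
Let $\nu^\infty$ be a weak limit point of $(\nu^n)$. Since $e^{-n}\alpha(z,e^nt)\to t$ for $\nu$-a.e.\ $z$, the measure $\nu^\infty$ is $(h_t\times h_t)$-invariant.

\subsection{The limit is not the product}
We show that $\nu^\infty\neq\mu_1\otimes\mu_2$.

Fix $m$ and a compact set $Z\subset Z_0\cap\Omega_m$ with $\nu(Z)>0$, and put $\vartheta=\nu(Z)^2/8$. Let $\nu_x$ be the conditional measures of $\nu$ on $M_2$. For $k\in G$, let $\Lambda_k$ be the law of the pair $z=(x,y)$, $z'=(kx,y')$, where $x$ has law $\mu_1$ and, given $x$, the point $(y,y')$ has law $\nu_x\otimes\nu_{kx}$. By the invariance of $\nu$,
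\begin{equation}\label{couple}
(\Psi_t\times\Psi_{t'})_*\Lambda_k=\Lambda_{h_{t'}kh_{-t}} .
\end{equation}
With $\zeta(x)=\nu_x\{y:(x,y)\in Z\}$ we have $\Lambda_k(Z\times Z)=\int\zeta\cdot\zeta\circ k\,d\mu_1$. This is at least $4\vartheta$ for $k$ near $I$.

Let $\delta>0$ be small, let $n$ be large in terms of $\delta$, and put $T=e^n$. Take $b=b_{a,c/T}$ with $|a-1|,|c|\le\delta$, and define $\chi$ and $b(t)$ as in \eqref{chi}. On $[-T,2T]$ we have
$$
b(t)=I+O(\delta),\qquad\chi'=1+O(\delta),\qquad\chi''=O(\delta/T).
$$
For $(z,z')$ with law $\Lambda_b$, let
$$
A=\{t\in[0,T]:\Psi_tz\in Z\text{ and }\Psi_{\chi(t)}z'\in Z\}.
$$
By \eqref{couple}, the pair $(\Psi_tz,\Psi_{\chi(t)}z')$ has law $\Lambda_{b(t)}$. So the expectation of $|A|$ is at least $4\vartheta T$, and $|A|\ge2\vartheta T$ with probability at least $2\vartheta$. Fix a pair for which this holds.

For $t\in A$, the first coordinates of $\Psi_tz$ and $\Psi_{\chi(t)}z'$ are $O(\delta)$-close. By Proposition~\ref{fibres} and the compactness of $Z$,
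$$
h_{\alpha(z',\chi(t))+\theta_t}\,y'=k'_t\,h_{\alpha(z,t)}\,y,\qquad|\theta_t|\le1,
$$
where $k'_t\to I$ uniformly as $\delta\to0$. Put $\phi(t)=\alpha(z,t)$ and $E(t)=\alpha(z',\chi(t))+\theta_t-\chi(t)$. By \eqref{incr}, $\phi(t)-t$ and $E(t)$ are $O(mT^{1-\eta})$, and both satisfy \eqref{holder} with the constant $4m$. Define $\psi(t)\in[-T,2T]$ by $\chi(\psi(t))=\chi(t)+E(t)$. Then
$$
\psi(t)-t=\int_0^{E(t)}(\chi^{-1})'(\chi(t)+\xi)\,d\xi=O(mT^{1-\eta}).
$$
The increment of this function between $t,t'\in A$ is at most
$$
2|E(t)-E(t')|+O\big(mT^{1-\eta}\cdot|t-t'|/T\big).
$$
As $|t-t'|\le T$, it satisfies \eqref{holder} with a constant $m'$ depending only on $m$.

Let $y''=b^{-1}y'$. By \eqref{chi},
$$
h_{\psi(t)}y''=k_th_{\phi(t)}y,\qquad k_t=b(\psi(t))^{-1}k'_t .
$$
So Lemma~\ref{match} applies in $M_2$ once $\delta$ is small in terms of $m,\eta,\vartheta$. It gives $t\in A$ such that $y''=\gamma_ty$ and
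$$
g_{-n}\gamma_tg_n=h_{-\psi(t)/T}\,(g_{-n}k_tg_n)\,h_{\phi(t)/T}=I+O(T^{-\eta}).
$$
Since $g_{-n}bg_n=b_{a,c}$, we conclude that $d(g_{-n}y,g_{-n}y')=O(\delta)$.

Now replace $z'$ by $\Psi_{\theta T}z'$, where $|\theta|\le\delta$. This moves $g_{-n}y'$ by $O(\delta)$ and turns $\Lambda_b$ into $\Lambda_{h_{\theta T}b}$. We have thus shown the following, with $C$ independent of $\delta$ and $n$. For every $k=h_\theta b_{a,c}$ with $|\theta|,|a-1|,|c|\le\delta$, the conditional measures of $\nu^n$ satisfy
$$
\int(\nu^n_x\otimes\nu^n_{kx})\{(y,y'):d(y,y')\le C\delta\}\,d\mu_1(x)\ge2\vartheta .
$$
These $k$ form a set of Haar measure comparable to $\delta^3$. Integrating over it, and enlarging $C$, we see that the closed set
$$
\{(z,z'):d(x,x')\le C\delta,\ d(y,y')\le C\delta\}
$$
has $\nu^n\otimes\nu^n$-measure at least $\delta^3/C$ for all large $n$. The same bound then holds for $\nu^\infty\otimes\nu^\infty$, for every small $\delta$. If $\nu^\infty$ were $\mu_1\otimes\mu_2$, this measure would be $O(\delta^6)$. Hence $\nu^\infty\ne\mu_1\otimes\mu_2$.

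\subsection{Locating the joining}
For a correspondence $N$, let
$$
N_R=\{(x,h_\theta w):(x,w)\in N,\ |\theta|\le R\},\qquad N_\infty=\bigcup_{R>0}N_R .
$$
By ergodic decomposition, Theorem~\ref{ratner} and countability, there are $N$ and $R$ with $2\beta:=\nu^\infty(N_R)>0$. We show that $\nu(N_\infty)=1$.

Let $d_N$ be the degree of $\pi_1:N\to M_1$. Choose new parameters $m$ and $\vartheta$ so that $\nu(\Omega_m)>1-\beta/2$ and $\vartheta=\beta/(10d_N)$. Let $\eps$ be given by Lemma~\ref{match} for $m+2R,\eta,\vartheta$. The set of points $(x,kh_\theta w)$ with $(x,w)\in N$, $|\theta|\le R$ and $\|k-I\|\le\eps$ is a neighbourhood of $N_R$. Fix $n$ for which its $\nu^n$-measure exceeds $3\beta/2$.

Consider triples $(x,y,w)$, where $z=(x,y)$ has law $\nu^n$ and $w$ is uniformly distributed among the $d_N$ points with $(x,w)\in N$. Their law is invariant under $\Psi^n_t\times h_t$. With probability at least $\beta/d_N=10\vartheta$, we have $\bg_nz\in\Omega_m$ and $y=kh_\theta w$ for some $k,\theta$ as above. By Birkhoff's theorem, for a positive measure set of triples, the set $A$ of times $t\ge0$ at which the orbit visits this event has a density, which is at least $10\vartheta$. For $t\in A$,
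$$
h_{\alpha_n(z,t)}y=k_th_{t+\theta_t}w,\qquad|\theta_t|\le R,\quad\|k_t-I\|\le\eps .
$$
By \eqref{incr}, $\phi(t)=t+\theta_t$ and $\psi(t)=\alpha_n(z,t)$ satisfy \eqref{holder} with the constant $m+2R$.

Apply Lemma~\ref{match} to $A\cap[0,2^j]$ for all large $j$, obtaining sets $A'_j$. The set $A\cap[0,2^j]$ has measure at least $9\vartheta2^j$, and $A'_j\cap A'_{j+1}$ misses at most $3\vartheta2^j$ of it. So $A'_j$ meets $A'_{j+1}$, and $\gamma_t$ equals the same element $\gamma$ on all these sets. The lower left entry of $\gamma$ is that of $k_t$. Letting $j\to\infty$, we see that it vanishes. The diagonal entries of $\gamma$ are then those of $k_t$, so they equal $1$. Hence $y=\gamma w$ lies on the horocycle through $w$.

It follows that $\nu^n(N_\infty)>0$. The set $N_\infty$ is invariant under $\bg_n$ and $\Psi$. By ergodicity, $\nu(N_\infty)=1$.

\subsection{Concluding arguments}
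Suppose that $(x,w)$ and $(x,h_\theta w)$ both lie in $N$. Then the minimal sets $N$ and $(\id\times h_\theta)N$ of the flow $h_t\times h_t$ meet, so they coincide. The finite fibre of $N$ over $x$ is then $h_\theta$-invariant, which forces $\theta=0$.

Therefore $(x,w,s)\mapsto(x,\tih^2_sw)$ is a Borel bijection from $N\times\R$ onto $N_\infty$. In these coordinates,
$$
\Psi_t(x,w,s)=\big(h_tx,\;h_tw,\;s+S_t\tau_1(x)-S_t\tau_2(w)\big).
$$
By unique ergodicity, $\nu$ projects onto $\mu_N$. Let $u(x,w)$ be the smallest median of the conditional law of $s$. The invariance of $\nu$ gives $u\circ h_t-u=S_t(\tau_1\circ\pi_1-\tau_2\circ\pi_2)$ a.e.\ on $N$. So $s-u(x,w)$ is $\Psi$-invariant, hence a.e.\ constant, and this constant is $0$ by the definition of $u$. As $\rho=\tau_1(x)\nu$, Theorem~\ref{join} is proved.\qed

\section{Disjointness of rescalings (proof of Theorem~\ref{main})}\label{s:main}

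As in \cite{FF19}, a non-trivial joining leads to a cohomological equation in which the geodesic flow acts as a contraction. We cannot use invariant distributions, since those attached to $H_0$ have Sobolev order exactly one. Instead we use Proposition~\ref{growth}(b) on $H_0$, and a norm estimate on the rest.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the two rescalings are not disjoint. We may assume that $\int\tau\,d\mu=1$, $p=1$ and $q=\pm e^r$ with $r>0$. Put $f=\tau-1$. We must show that $f$ is a coboundary.

If $q>0$, let $M_2=M$ and $\iota=\id$. If $q<0$, let $j=\mathrm{diag}(1,-1)$ and $M_2=G/j\Gamma j$, and let $\iota:M_2\to M$ be induced by $k\mapsto jkj$. In both cases $\iota g_s=g_s\iota$ and $\iota h_t=h_{\pm t}\iota$, with the sign of $q$. By \eqref{renorm}, $(\tih^\tau_{qt})$ is isomorphic to the time change on $M_2$ given by the admissible function $\tau_2=\tau\circ g_r\circ\iota$. By Theorem~\ref{join}, $\tau\circ\pi_1-\tau_2\circ\pi_2$ is a coboundary on some correspondence $N\subset M\times M_2$.

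For a measurable function $\phi$ on $M$, define
$$
\cA\phi(x)=\frac1{d_N}\sum_{w:\,(x,w)\in N}\phi(\iota w).
$$
This operator is a contraction of $L^2(M)$ which preserves means. We have $\cA(\phi\circ k)=(\cA\phi)\circ k$ if $q>0$, and $\cA(\phi\circ k)=(\cA\phi)\circ jkj$ if $q<0$. Hence $\cA$ preserves $W^1(M)$ and each $H_\lambda$, the operator $\cA^2$ commutes with $G$, and $\cA S_t=\pm S_{\pm t}\cA$. Since the sum is finite, $\cA$ maps coboundaries to coboundaries. Averaging the cohomological equation over the fibres of $\pi_1$, we find that
$$
F:=f-\cA(f\circ g_r)\in W^1(M)
$$
is a coboundary. We treat the three components of $f$ in turn.

\smallskip
\emph{The component $f_-$} is a coboundary by Proposition~\ref{growth}(a).

\smallskip
\emph{The component $f_+$.} By Proposition~\ref{growth}(d), $\|S_tF_+\|\le C$ for all $t$. Let $Q(t)=\|S_tf_+\|$. Since $F_+=f_+-\cA(f_+\circ g_r)$, formula \eqref{renorm} gives
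$$
Q(t)\le C+e^{-r}Q(e^rt).
$$
Iterating and using $Q(t)=o(t)$, we get $Q(t)\le C/(1-e^{-r})$. So $f_+$ is a coboundary.

\smallskip
\emph{The component $f_0$.} The functions $F$, $F_+$ and $F_-$ are coboundaries, hence so is $F_0=f_0-\cA(f_0\circ g_r)$. By Proposition~\ref{growth}(b), $(1-e^{-r}\cA)f_0$ is a coboundary as well. The space $H_0$ is a finite sum of irreducible representations, and $\cA^2$ commutes with $G$. By Schur's lemma, $\cA|_{H_0}$ generates a finite dimensional algebra. This algebra is closed, so it contains $\sum_{n\ge0}e^{-nr}\cA^n$. Thus there is a polynomial $P$ with
$$
f_0=P(\cA)(1-e^{-r}\cA)f_0 .
$$
Polynomials in $\cA$ preserve coboundaries. So $f_0$ is a coboundary, and therefore so is $f$.
\end{proof}

\section{Self-similar time changes (proof of Theorem~\ref{sharp})}\label{s:sharp}

In this section $\Gamma$ is any lattice. If $w\circ g_s=e^sw$, then $Uw$ is invariant under $g_s$. We build smooth functions which satisfy this equation on most of the space, and whose increments along horocycles are large. After composition with $g_{-n}$, their derivatives $Uw$ become uniformly small while the Lipschitz constants stay bounded. We then add up a sequence of these derivatives.

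\begin{lemma}[Building blocks]\label{block}
For every $k\ge3$ and $A>0$ there are $\phi\in C_c^\infty(M)$ and $\theta>0$ such that
\begin{enumerate}
\item[(a)] outside a set of measure at most $2^{-k}$, we have $\phi(g_sx)=e^s\phi(x)$ for all $|s|\le k$;
\item[(b)] $|\phi\circ h_\theta-\phi|\ge A$ on a set of measure at least $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a ball $B$ so small that $B'=\bigcup_{|s|\le k}g_sB$ has measure less than $2^{-k-1}$. Let $\beta\ge0$ be a non-zero smooth function supported in $B$, and set
$$
\phi(x)=\int_0^Re^t\beta(g_{-t}x)\,dt,\qquad\text{so that}\qquad\phi(g_sx)=e^s\int_{-s}^{R-s}e^t\beta(g_{-t}x)\,dt .
$$
Then (a) holds on $E=M\setminus(B'\cup g_RB')$. By the ergodicity of the geodesic flow, we can take $R$ so large that $\mu\{\phi=0\}\le\frac18$.

For $c>0$, the sets $g_s(E\cap\{\phi=c\})$, $|s|\le k$, are disjoint and have equal measure, so they are null. Hence the atoms of the law of $\phi$ have total mass at most $\frac18+2^{-k}\le\frac14$. The horocycle flow is mixing, so the law of $(\phi,\phi\circ h_\theta)$ tends to the product law as $\theta\to\infty$. The product law gives mass at most $\frac1{16}$ to the diagonal, which is closed. So $\mu\{\phi\circ h_\theta=\phi\}<\frac14$ for some $\theta>0$. Multiplying $\phi$ by a large constant gives (b).
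\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $k=3,4,\dots$, let $\phi_k,\theta_k$ be given by Lemma~\ref{block} with $A=k+1+2\sum_{j<k}\sup|\phi_j|$. For numbers $n_k>0$ to be chosen, put
$$
w_k=\phi_k\circ g_{-n_k},\qquad f_k=Uw_k=e^{-n_k}(U\phi_k)\circ g_{-n_k},\qquad t_k=\theta_ke^{n_k}.
$$
The map $g_{-n}$ expands distances by at most $Ce^n$. So there is $L_k$, independent of $n_k$, such that
$$
\sup|f_k|\le L_ke^{-n_k},\qquad|f_k(x)-f_k(y)|\le L_k\min\big(d(x,y),e^{-n_k}\big).
$$
Since $\omega$ is non-decreasing and $\omega(r)/r\to\infty$, we can choose the $n_k$ inductively so that
$$
|f_k(x)-f_k(y)|\le2^{-k}\omega(d(x,y)),\qquad\Big(1+\sum_{j<k}t_j\Big)\sup|f_k|\le2^{-k}.
$$
Let $f=\sum_kf_k$ and $\tau=1+f$. Then $f$ has zero mean, $|f|\le\frac14$, and (i) holds.

To prove (ii), note that $S_{t_k}f_k=(\phi_k\circ h_{\theta_k}-\phi_k)\circ g_{-n_k}$. The terms $f_j$ with $j<k$ contribute at most $2\sum_{j<k}\sup|\phi_j|$ to $|S_{t_k}f|$, and those with $j>k$ contribute at most $1$. So $|S_{t_k}f|\ge k$ on a set of measure at least $\frac12$. The laws of $S_tf$ are not tight, so $f$ is not a coboundary.

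To prove (iii), fix $s\in\R$ and put $u_k=e^{-s}w_k\circ g_s-w_k$. Then $Uu_k=f_k\circ g_s-f_k$. For $k\ge|s|$, the function $u_k$ vanishes outside a set of measure $2^{-k}$. By the Borel--Cantelli lemma, $u=\sum_ku_k$ is a finite sum at almost every point. Since $\sum_kf_k$ converges uniformly,
$$
S_t(f\circ g_s-f)=\sum_k(u_k\circ h_t-u_k)=u\circ h_t-u\qquad\text{a.e.}
$$
So $\tau\circ g_s$ is cohomologous to $\tau$. By \eqref{renorm}, $(\tih^\tau_{e^st})$ is isomorphic to $(\tih^\tau_t)$.
\end{proof}

\section{Time changes and Sarnak's conjecture (proof of Corollary~\ref{mob})}\label{s:mob}

We use the following result of \cite{AKLR}, as explained in \cite[Section~9]{KLU}. If a homeomorphism $T$ of a compact metric space is uniquely ergodic and totally ergodic, and its powers by distinct primes are disjoint, then $\frac1K\sum_{n\le K}F(T^nx)\boldsymbol\mu(n)\to0$ uniformly in $x$, for every continuous $F$.

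Since $\tau$ is continuous and positive, $(\tih^\tau_t)$ is a continuous, uniquely ergodic flow. It is weakly mixing: if $\xi\ne0$ were an eigenvalue, then $2\xi$ would be a common eigenvalue of $(\tih^\tau_t)$ and $(\tih^\tau_{2t})$, contrary to Theorem~\ref{main}. Hence, for $t\ne0$, the map $T=\tih^\tau_t$ is uniquely ergodic and totally ergodic. Two weakly mixing flows are disjoint exactly when their time-$t$ maps are (see \cite[Remark~2.1]{KLU}). So Theorem~\ref{main} shows that distinct prime powers of $T$ are disjoint, and the corollary follows.\qed

\end{document}
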